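\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,hyperref}
\usepackage[a4paper,textwidth=13.6cm]{geometry}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\oR}{\overline{R}}
\newcommand{\uR}{\underline{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Te}{\mathcal{T}_\epsilon}
\newcommand{\bT}{\mathbf{T}_\epsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bp}{\boldsymbol{\phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\per}{\mathrm{per}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of existence and homogenization for a dissolution and
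precipitation model with free boundaries at the micro scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reaction and diffusion in a porous medium whose spherical grains grow and
shrink according to the solute concentration at their surface. Gahn and Pop proved
that this free boundary problem has a weak solution, and that its solutions converge
along a subsequence to a solution of a macroscopic model as the cell size $\e$ tends
to zero. We give a short proof of both theorems under the original assumptions. After
unfolding, the Galerkin equations, the microscopic model and the macroscopic model
become the same evolution problem, posed on different closed subspaces of one $L^2$
space. We show that this problem is stable under convergence of the subspaces.
Applied to Galerkin spaces, this gives existence. Applied as $\e\to0$, it gives the
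homogenization theorem.
\end{abstract}

\section{Introduction}

This paper concerns a diffusion equation in a perforated domain whose perforations
move in response to the solution. The perforations are balls with centres on a lattice
of spacing $\e$. Each radius obeys an ordinary differential equation driven by the
concentration on the corresponding sphere. Our aim is a simple proof of the two main
theorems of Gahn and Pop \cite{GP}: the existence of a weak solution with
$\e$-uniform \textit{a priori} estimates, and the convergence to a macroscopic model.

Such models describe a mineral that precipitates on the grains of a porous medium, or
dissolves from them, in layers thick enough to change the pore space. The macroscopic
model is a diffusion equation coupled to an equation for the local radius, which
determines the porosity and the effective diffusivity. The difficulty lies in this
coupling. After transformation to a fixed domain, all coefficients depend on the
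solution, so strong convergence is needed. But the equation controls only
$\partial_t(J_\e u_\e)$ uniformly, where $u_\e$ is the concentration and $J_\e$ is a
rapidly oscillating Jacobian.

Our approach is to treat homogenization and Galerkin approximation as the same limit.
We unfold the concentration together with its gradient, and regard the pair as an
element of a closed subspace $\W$ of $L^2(\Omega\times Y^*)^{1+n}$, where $Y^*$ is the
perforated reference cell. The model can be posed on any such subspace that respects
the relation between the two entries. Three choices are relevant:
\begin{center}
\begin{tabular}{ll}
subspace $\W$ & resulting problem\\ \hline
an unfolded finite-dimensional space & a system of ODEs\\
the unfolded space $H^1(\Omega_\e)$ & the microscopic model\\
the pairs $(v,\nabla v+\nabla_yv_1)$ & the macroscopic model with its cell problems
\end{tabular}
\end{center}
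Proposition~\ref{prop:stab} states that solutions converge when the subspaces do. It
leads from the first line to the second, and from the second to the third. All the
analysis in time comes from one identity for time averages, \eqref{eq:key} below. It
yields the energy equality, the continuity in $L^2$ and the strong convergence.

Precipitation models with free boundaries were first upscaled formally, see for
example \cite{vN}. Rigorous results for a prescribed evolution are given in
\cite{Pet,GNP}. For the coupled problem, \cite{GP} constructs solutions by Rothe's
method. It then obtains the limit from an auxiliary elliptic problem, spatial shift
estimates for the radii and a lemma on surface averages. Wiedemann and Peter \cite{WP}
treat a closely related model. They combine a fixed point argument with the linear
theory of \cite{Sho} for existence, and use time shifts and Simon's criterion
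\cite{Sim} for compactness. Gahn, Peter, Pop and Wiedemann \cite{GPPW} add Stokes
flow, use Schaefer's theorem for existence, and simplify the compactness result of
\cite{GP} by a Kolmogorov--Simon argument. Eden \cite{Eden} uses Schauder's theorem
and time shifts for inclusions that change shape. The papers \cite{WP,GPPW} also prove
microscopic uniqueness for their models, which is not part of the theorems considered
here.

In each of these four works, existence and homogenization are separate nonlinear
arguments. Here there is one argument, and it needs no time discretization, no fixed
point map, no linear parabolic existence theory and no two-scale convergence on
surfaces. Apart from textbook facts such as the theorems of Peano and Rellich, we use
only the classical stationary results recalled in Appendix~\ref{app:B}. No result of
the four works is used.

Several ingredients are borrowed. Testing with a time increment goes back to Alt and
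Luckhaus \cite{AL}, and time shifts were used for this class of models in
\cite{WP,GPPW}. Approximation by time averages is the device behind \cite{Sim}.
Deducing the convergence of the radii from that of the concentration follows
\cite{WP}. Lemma~\ref{lem:time}(i) is a weighted form of a classical lemma, see
\cite{LM,Sho}. Our convergence of subspaces is that of Mosco \cite{Mos}, together with
compactness. Similar conditions appear in domain perturbation \cite{DEP,Sa} and, for
pairs of a function and a gradient, in the gradient discretisation method \cite{GDM}.
What we add is the reduction of both theorems to one stability statement with an
elementary proof.

Section~\ref{sec:model} introduces the microscopic model, and Section~\ref{sec:main}
states the results. In Section~\ref{sec:unf} we study the unfolded problem. We deduce
existence in Section~\ref{sec:ex} and the macroscopic model in Section~\ref{sec:hom},
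and conclude in Section~\ref{sec:concl}. The appendices contain the calculations for
the transformation and the facts on unfolding.

\section{The microscopic model}\label{sec:model}

The setting is that of \cite{GP}. Let $n\ge2$, $T>0$, $\e^{-1}\in\N$ and
$\Omega=(0,\ell_1)\times\dots\times(0,\ell_n)$ with $\ell_i\in\N$. Let $Y=(0,1)^n$,
with centre $\m$. Then $\Omega$ is tiled by the cells $\e(Y+k)$, where $k$ runs
through a finite set $K_\e\subset\Z^n$. We fix $0<\uR<\oR<\frac12$ and put
$I=[\uR,\oR]$.

The cell with index $k$ contains a ball with centre $\e(\m+k)$ and radius
$R_\e(t,x)\in\e I$, where $R_\e(t,\cdot)$ is constant on each cell. Removing the
closed balls from $\Omega$ gives the pore space $\Omega_\e(t)$, with outer normal
$\nu$. The concentration and the radii satisfy
\begin{align*}
\partial_tu_\e-\nabla\cdot(D\nabla u_\e)&=f &&\text{in }\Omega_\e(t),\\
-D\nabla u_\e\cdot\nu&=\partial_tR_\e\,(u_\e-\rho)&&\text{on the spheres},\\
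-D\nabla u_\e\cdot\nu&=0&&\text{on }\partial\Omega.
\end{align*}
Here $\rho>0$ is a constant, and in each cell $\e^{-1}\partial_tR_\e$ is the mean
value of $g(u_\e,\e^{-1}R_\e)$ over the sphere.

\subsection{Transformation to the fixed domain}

Let $Y^*=Y\setminus\overline{B_{\oR}(\m)}$ and $\Gamma=\partial B_{\oR}(\m)$. The
reference domain $\Omega_\e$ is the pore space with all radii equal to $\e\oR$. Its
inner boundary $\Gamma_\e$ is the union of the spheres $\Gamma_{\e,k}=\e(\Gamma+k)$.

Take a smooth even function $\chi$ that equals $1$ near $0$, is nonincreasing on
$[0,\infty)$, and has compact support in $\{|s|<\min(\oR,\frac12-\oR)\}$. For $r\in I$
and $y\in\overline{Y^*}$, the Hanzawa transformation \cite{Han} and its coefficients
are
\begin{gather*}
\omega(y)=\chi(|y-\m|-\oR)\,\frac{y-\m}{|y-\m|},\qquad S(r,y)=y+(r-\oR)\,\omega(y),\\
F=\nabla_yS,\qquad J=\det F,\qquad b=JF^{-T}\omega .
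\end{gather*}
By Appendix~\ref{app:A}, the functions $F$, $F^{-1}$, $J$ and $b$ are smooth on the
compact set $I\times\overline{Y^*}$, and $J\ge(\uR/\oR)^{n-1}$. We extend them and
$\omega$ periodically in $y$. With $r_\e=\e^{-1}R_\e$, the map
\[
S_\e(t,x)=x+\e\,(r_\e(t,x)-\oR)\,\omega(x/\e)
\]
takes $\Omega_\e$ onto $\Omega_\e(t)$. The transformed equation has the coefficients
\begin{gather*}
F_\e=\nabla S_\e=F(r_\e,\tfrac x\e),\qquad J_\e=J(r_\e,\tfrac x\e),\qquad
f_\e=f(t,S_\e),\\
V_\e=J_\e F_\e^{-T}\partial_tS_\e=\e\,\partial_tr_\e\,b(r_\e,\tfrac x\e),\qquad
D_\e=J_\e F_\e^{-1}D(S_\e)F_\e^{-T}.
\end{gather*}
From now on, $u_\e$ and its initial value are functions on $\Omega_\e$.

\medskip\noindent\textbf{Assumptions on the data.}
\begin{enumerate}[label=(A\arabic*)]
\item The initial values $u_\e^\ini$ are bounded in $H^1(\Omega_\e)$ and converge in
the two-scale sense to some $u^\ini\in H^1(\Omega)$.
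\item The initial radii $R_\e^\ini$ are constant on each cell, and
$r_\e^\ini=\e^{-1}R_\e^\ini$ takes values in $I$. The functions $r_\e^\ini$ converge
in the two-scale sense to some $R^\ini\in L^\infty(\Omega)$. For all small $h>0$ and
all $l\in\Z^n$ with $|\e l|<h$,
\[
\|r_\e^\ini(\cdot+\e l)-r_\e^\ini\|_{L^2(\Omega^h)}\le C|\e l|,
\quad\text{where }\Omega^h=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>h\}.
\]
\item $g\in C^1(\R^2)\cap W^{1,\infty}(\R^2)$.
\item There is $\delta_0\in(0,\oR-\uR)$ such that $g(\cdot,r)\le0$ for
$r\in[\oR-\delta_0,\oR]$ and $g(\cdot,r)\ge0$ for $r\in[\uR,\uR+\delta_0]$.
\item $f\in C^0([0,T]\times\overline\Omega)$.
\item $D\in C^0(\overline\Omega)^{n\times n}$ is symmetric and uniformly positive
definite.
\end{enumerate}

\subsection{Weak formulation of the micro model}

We abbreviate $L^p((0,T),X)$ to $L^p(X)$ when $X$ is a function space.

\begin{definition}\label{def:micro}
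A weak solution of the microscopic model is a pair $(u_\e,R_\e)$ with the following
properties. We have $u_\e\in L^2(H^1(\Omega_\e))$ and
$\partial_t(J_\e u_\e)\in L^2(H^1(\Omega_\e)')$. The function $R_\e$ is constant on
each cell, Lipschitz in time, and takes values in $\e I$. For all
$v\in H^1(\Omega_\e)$, all $k\in K_\e$ and almost all $t$,
\begin{align}
\langle\partial_t(J_\e u_\e),v\rangle+\int_{\Omega_\e}D_\e\nabla u_\e\cdot\nabla v\,dx
&=\int_{\Omega_\e}\big(J_\e f_\e+u_\e\partial_tJ_\e+V_\e\cdot\nabla u_\e\big)v\,dx
\notag\\
&\qquad-\int_{\Gamma_\e}\partial_tR_\e\,(u_\e-\rho)J_\e v\,d\sigma,\label{eq:micro}\\
\partial_tR_\e&=\e\fint_{\Gamma_{\e,k}}g(u_\e,r_\e)\,d\sigma
\quad\text{in }\e(Y+k).\label{eq:microR}
\end{align}
Finally, $R_\e(0)=R_\e^\ini$ and $(J_\e u_\e)(0)=J_\e(0)u_\e^\ini$.
\end{definition}

Lemma~\ref{lem:apriori} will show that $u_\e\in C^0([0,T],L^2(\Omega_\e))$, so the
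last condition is equivalent to $u_\e(0)=u_\e^\ini$.

\section{Main results}\label{sec:main}

The two theorems below are Theorems 1 and 2 in the arXiv version of \cite{GP}.
Assumptions (A1)--(A6) hold throughout.

\begin{theorem}\label{thm:ex}
For every $\e$ the microscopic model has a weak solution. Every weak solution
satisfies the $\e$-uniform estimates of Lemma~\ref{lem:summary}.
\end{theorem}

To state the macroscopic model, let $R_0:(0,T)\times\Omega\to I$ and put
\begin{gather*}
J_0=J(R_0,y),\qquad V_0=J_0F(R_0,y)^{-1}\partial_t[S(R_0,y)],\\
D_0=J_0F(R_0,y)^{-1}D(x)F(R_0,y)^{-T},\\
\bar J_0=\int_{Y^*}J_0\,dy,\qquad q=\int_{Y^*}\nabla_y\cdot V_0\,dy,\qquad
\Gamma(t,x)=\partial B_{R_0(t,x)}(\m).
\end{gather*}
Let $H^1_\per(Y^*)$ consist of the restrictions to $Y^*$ of functions in
$H^1_\per(Y)$. By the Lax--Milgram lemma, the cell problems
\begin{equation}\label{eq:cell}
\int_{Y^*}D_0(e_i+\nabla_yw_i)\cdot\nabla_yw\,dy=0
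\qquad\text{for all }w\in H^1_\per(Y^*)
\end{equation}
have unique solutions $w_i(t,x,\cdot)\in H^1_\per(Y^*)/\R$. They define the bounded
symmetric matrix
\[
(D_0^*)_{ij}=\int_{Y^*}D_0(e_i+\nabla_yw_i)\cdot(e_j+\nabla_yw_j)\,dy .
\]

\begin{definition}\label{def:macro}
A weak solution of the macroscopic model is a pair $(u_0,R_0)$ with
$u_0\in L^2(H^1(\Omega))$, $\partial_t(\bar J_0u_0)\in L^2(H^1(\Omega)')$ and
$R_0\in W^{1,\infty}((0,T),L^\infty(\Omega))$, that is, $R_0$ and $\partial_tR_0$ are
essentially bounded. For all $v\in H^1(\Omega)$ and almost all $t$ it satisfies
\begin{multline}\label{eq:macro}
\langle\partial_t(\bar J_0u_0),v\rangle-\int_\Omega qu_0v\,dx
+\int_\Omega D_0^*\nabla u_0\cdot\nabla v\,dx\\
=\int_\Omega\bar J_0fv\,dx-\int_\Omega|\Gamma(t,x)|\,\partial_tR_0\,(u_0-\rho)v\,dx .
\end{multline}
In addition, $\partial_tR_0=g(u_0,R_0)$ almost everywhere, $R_0(0)=R^\ini$ and
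$(\bar J_0u_0)(0)=\bar J_0(0)u^\ini$.
\end{definition}

\begin{theorem}\label{thm:hom}
Let $(u_\e,R_\e)$ be any weak solutions of the microscopic model. Every sequence
$\e\to0$ has a subsequence along which
\begin{align*}
u_\e&\to u_0&&\text{strongly in the two-scale sense in }L^2,\\
\e^{-1}R_\e&\to R_0&&\text{in }L^p((0,T)\times\Omega)\text{ for all }p\in[1,\infty),
\end{align*}
where $(u_0,R_0)$ is a weak solution of the macroscopic model. Moreover,
$u_0\in C^0([0,T],L^2(\Omega))$ and $u_0(0)=u^\ini$.
\end{theorem}

\section{The unfolded model}\label{sec:unf}

\subsection{Formulation on a subspace}

Let $Z=\Omega\times Y^*$, $\Sigma=\Omega\times\Gamma$, $H=L^2(Z)$ and
$\bH=H\times H^n$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and
norms over $Z$, and add the subscript $\Sigma$ for those over $\Sigma$. Bold letters
denote pairs in $\bH$, such as $\bu=(u,\xi)$ and $\bp=(\phi,\eta)$. The second entry
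plays the role of a gradient.

In this section we also allow $\e=0$. A closed subspace $\W\subset\bH$ is called
\emph{$\e$-admissible} if $\nabla_y\phi=\e\eta$ for all $\bp\in\W$. First entries then
lie in $L^2(\Omega,H^1(Y^*))$. On this space the trace inequality for $Y^*$
\cite[Theorem 1.5.1.10]{Gri}, integrated over $\Omega$, gives
\begin{equation}\label{eq:trace}
\|\phi\|_\Sigma^2\le C\|\phi\|\,\big(\|\phi\|+\|\nabla_y\phi\|\big).
\end{equation}

Put $X_\e(r,x,y)=\e[x/\e]+\e S(r,y)$ for $\e>0$, and $X_0(r,x,y)=x$. Then
$X_\e\in\overline\Omega$ and $|X_\e-x|\le\sqrt n\,\e$. The matrices
$A_\e=JF^{-1}D(X_\e)F^{-T}$ are bounded and positive definite, uniformly in all
variables. For $\bu\in\W$ and measurable $r:\Omega\to I$ we define
\[
G=G(u,r)(x)=\fint_\Gamma g\big(u(x,y),r(x)\big)\,d\sigma_y
\]
and a functional $\cL=\cL_\e(t,\bu,r)\in\W'$ by
\begin{multline}\label{eq:L}
\langle\cL,\bp\rangle=-(A_\e\xi,\eta)
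+\big(Jf(t,X_\e)+G\,\partial_rJ\,u+\e G\,b\cdot\xi,\ \phi\big)\\
-\big(GJ(u-\rho),\phi\big)_\Sigma .
\end{multline}
All coefficients are evaluated at $r(x)$.

\medskip\noindent\textbf{Problem U$(\e,\W)$.}
Let $u^\circ$ be the first entry of an element of $\W$, and let
$r^\circ:\Omega\to I$ be measurable. Find $\bu\in L^2(\W)$ and
$r\in H^1((0,T),L^2(\Omega))$ with values in $I$ such that, for each $\bp\in\W$ and
almost all $t$,
\begin{gather}
\partial_tr=G(u,r),\qquad r(0)=r^\circ,\label{eq:Ur}\\
\big(J(r(t))u(t),\phi\big)=\big(J(r^\circ)u^\circ,\phi\big)
+\int_0^t\big\langle\cL_\e(s,\bu(s),r(s)),\bp\big\rangle\,ds.\label{eq:Uu}
\end{gather}

The microscopic model is a special case. For $\e>0$ let
$\Te v(x,y)=v(\e[x/\e]+\e y)$ be the unfolding operator. By \eqref{eq:unf} in
Appendix~\ref{app:B}, the map $\bT v=(\Te v,\Te\nabla v)$ is an isometry from
$H^1(\Omega_\e)$ onto an $\e$-admissible space $\W_\e$.

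\begin{lemma}\label{lem:equiv}
Let $R_\e=\e r$ be constant on each cell. Then $(u_\e,R_\e)$ is a weak solution of the
microscopic model if and only if $(\bT u_\e,r)$ solves $\mathrm U(\e,\W_\e)$ with the
data $(\Te u_\e^\ini,r_\e^\ini)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:microR} with its initial condition is \eqref{eq:Ur}. Unfolding
turns $J_\e$, $\partial_tJ_\e$, $V_\e$, $D_\e$, $f_\e$ into $J$, $G\partial_rJ$,
$\e Gb$, $A_\e$, $f(t,X_\e)$. The factor $\e$ in $\partial_tR_\e=\e G$ is the one
required by the surface formula in \eqref{eq:unf}. Hence \eqref{eq:Uu} with
$\bp=\bT v$ is the time integral of \eqref{eq:micro}, including the initial condition.
\end{proof}

\subsection{\textit{A priori} estimates}

We extend functions of time evenly across $t=T$, unless stated otherwise. For
$0<h\le T$ we write $u^h(t)=\frac1h\int_t^{t+h}u(s)\,ds$.

\begin{lemma}\label{lem:time}
Let $\W\subset\bH$ be a closed subspace. Let $a:[0,T]\times Z\to[\Lambda^{-1},\Lambda]$
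be measurable and Lipschitz in $t$, with $|\partial_ta|\le\Lambda$. Suppose that
$\bu\in L^2(\W)$ and $\cL\in L^2(\W')$ satisfy
$\frac d{dt}(au,\phi)=\langle\cL,\bp\rangle$ in the sense of distributions, for all
$\bp\in\W$. Then:
\begin{enumerate}[label=(\roman*)]
\item $u\in C^0([0,T],H)$, and $(au,u)$ is absolutely continuous with
\[
\tfrac d{dt}(au,u)=2\langle\cL,\bu\rangle-(\partial_ta\,u,u);
\]
\item $\|u^h-u\|_{L^2(H)}\le C_\Lambda\sqrt h\,K$, where
$K=\|\bu\|_{L^2(\W)}+\|\cL\|_{L^2(\W')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $z\in H$ acts on $\W$ by $\bp\mapsto(z,\phi)$. In this sense
$au\in H^1((0,T),\W')$, with derivative $\cL$. This remains true on $(0,2T)$ if $a$
and $\bu$ are extended evenly, and $\partial_ta$ and $\cL$ oddly. Divide
\[
a(t)\big(u(t+h)-u(t)\big)=(au)(t+h)-(au)(t)-\big(a(t+h)-a(t)\big)u(t+h)
\]
by $h$. This gives, for almost all $t\in(0,T)$,
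\begin{equation}\label{eq:key}
a\,\partial_tu^h=\cL^h-(\partial_ta)^h\,u(\cdot+h)\qquad\text{in }\W'.
\end{equation}
The right-hand side is bounded in $L^2(\W')$ by $C_\Lambda K$. As $h\to0$ it converges
in this space to $\cL-\partial_ta\,u$, because $(\partial_ta)^h\to\partial_ta$
boundedly and almost everywhere.

To prove (ii), test \eqref{eq:key} with $h(\bu(\cdot+h)-\bu)$ and integrate in time.
We obtain $\|u(\cdot+h)-u\|_{L^2(H)}^2\le C_\Lambda hK^2$. Since $u^h-u$ is the mean
of $u(\cdot+s)-u$ over $s\in(0,h)$, the claim follows.

To prove (i), note that every $\bv\in H^1((0,T),\W)$ with first entry $v$ satisfies
\begin{equation}\label{eq:prod}
\tfrac d{dt}(av,v)=2\langle a\partial_tv,\bv\rangle+(\partial_ta\,v,v).
\end{equation}
The maximum of $(av,v)$ is at most its mean plus the $L^1$ norm of its derivative, so
\[
\max_{[0,T]}\|v\|\le C\big(\|\bv\|_{L^2(\W)}+\|a\partial_tv\|_{L^2(\W')}\big).
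\]
For $\bv=\bu^h-\bu^{h'}$ the right-hand side tends to zero as $h,h'\to0$, by
\eqref{eq:key}. Thus $u^h\to u$ in $C^0([0,T],H)$. Finally, take $\bv=\bu^h$ in
\eqref{eq:prod}, integrate in time and let $h\to0$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Every solution of $\mathrm U(\e,\W)$ satisfies $u\in C^0([0,T],H)$, $u(0)=u^\circ$ and
\[
\max_{[0,T]}\|u\|+\|\bu\|_{L^2(\W)}+\|\cL\|_{L^2(\W')}+h^{-1/2}\|u^h-u\|_{L^2(H)}
\le C(1+\|u^\circ\|).
\]
The constant does not depend on $\e$, $\W$, $h$ or the initial data.
\end{lemma}

\begin{proof}
Since $|\partial_tr|=|G|\le\|g\|_\infty$, all coefficients in \eqref{eq:L} are
uniformly bounded. With \eqref{eq:trace} and $\|\nabla_yu\|\le\|\xi\|$ we get
\begin{equation}\label{eq:Lbound}
\|\cL\|_{\W'}\le C(1+\|\bu\|),\qquad
\langle\cL,\bu\rangle\le-c\|\xi\|^2+C\big(1+\|u\|^2+\|u\|\,\|\xi\|\big)
\end{equation}
for some $c>0$. So Lemma~\ref{lem:time} applies with $a=J(r)$, and $u$ is continuous.
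By \eqref{eq:Uu}, $(J(r^\circ)(u(0)-u^\circ),\phi)=0$ for all first entries $\phi$ of
elements of $\W$. The difference $u(0)-u^\circ$ lies in the closure of these entries,
so it vanishes. Lemma~\ref{lem:time}(i) and Young's inequality give
\[
\tfrac d{dt}(Ju,u)+c\|\xi\|^2\le C\big(1+(Ju,u)\big).
\]
Gronwall's inequality bounds the first two terms in the claim. The other two follow
from \eqref{eq:Lbound} and Lemma~\ref{lem:time}(ii).
\end{proof}

\subsection{Passage to the limit}

For closed subspaces of $\bH$ we write $\W^j\to\W$ if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item $\operatorname{dist}(\bp,\W^j)\to0$ for every $\bp\in\W$.
\item If $\bp_j\in\W^j$ and $\bp_j\rightharpoonup\bp$ in $\bH$ along a subsequence,
then $\bp\in\W$, and the first entries converge strongly in $H$ along that
subsequence.
\end{enumerate}
Time does not enter these conditions.

\begin{proposition}\label{prop:stab}
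Let either $\e_j=\e$ for all $j$, or $\e_j\to\e=0$. Let $\W^j$ be $\e_j$-admissible,
let $\W$ be $\e$-admissible, and assume $\W^j\to\W$. Let $(\bu_j,r_j)$ solve
$\mathrm U(\e_j,\W^j)$ with data such that $u_j^\circ\rightharpoonup u^\circ$ in $H$
and $r_j^\circ\to r^\circ$ in $L^2(\Omega)$, where $u^\circ$ is the first entry of an
element of $\W$. Then, along a subsequence,
\[
\bu_j\rightharpoonup\bu\ \text{ in }L^2(\bH),\qquad
u_j\to u\ \text{ in }L^2(H),\qquad
r_j\to r\ \text{ in }H^1((0,T),L^2(\Omega)),
\]
and $(\bu,r)$ solves $\mathrm U(\e,\W)$ with the data $(u^\circ,r^\circ)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the concentration.} By Lemma~\ref{lem:apriori},
$\bu_j\rightharpoonup\bu$ in $L^2(\bH)$ along a subsequence. For fixed $t$ and $h$,
the averages $\bu_j^h(t)\in\W^j$ then converge weakly to $\bu^h(t)$. By (C2),
\[
\bu^h(t)\in\W\qquad\text{and}\qquad u_j^h(t)\to u^h(t)\ \text{ in }H.
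\]
The first statement gives $\bu\in L^2(\W)$ as $h\to0$. The second gives $u_j^h\to u^h$
in $L^2(H)$ by dominated convergence. Hence, by Lemma~\ref{lem:apriori},
\[
\limsup_{j\to\infty}\|u_j-u\|_{L^2(H)}\le C\sqrt h+\|u^h-u\|_{L^2(H)},
\]
and the right-hand side tends to zero with $h$. So $u_j\to u$ in $L^2(H)$. Since
$\nabla_y(u_j-u)=\e_j\xi_j-\e\xi$ is bounded in $L^2(H^n)$, inequality
\eqref{eq:trace} shows that $u_j\to u$ in $L^2((0,T)\times\Sigma)$ as well.

\emph{Step 2: the radius.} As $g$ is Lipschitz, \eqref{eq:Ur} implies
\[
\|\partial_t(r_j-r_l)\|_{L^2(\Omega)}
\le C\big(\|u_j-u_l\|_\Sigma+\|r_j-r_l\|_{L^2(\Omega)}\big).
\]
By Step 1 and Gronwall's inequality, $(r_j)$ is a Cauchy sequence in
$C^0([0,T],L^2(\Omega))$, and then in $H^1((0,T),L^2(\Omega))$. The limit $r$ takes
values in $I$. Also $G(u_j,r_j)\to G(u,r)$ in $L^2((0,T)\times\Omega)$, so
\eqref{eq:Ur} holds.

\emph{Step 3: the equation.} Along a further subsequence, $r_j$, $r_j^\circ$ and
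$G(u_j,r_j)$ converge almost everywhere. Moreover $X_{\e_j}-X_\e\to0$ uniformly, and
$D$ and $f$ are continuous. So all coefficients in \eqref{eq:L} and \eqref{eq:Uu}
converge boundedly and almost everywhere, in the bulk and on the surface.

Given $\bp\in\W$, use (C1) to choose $\bp_j\in\W^j$ with $\bp_j\to\bp$ in $\bH$. By
\eqref{eq:trace}, also $\phi_j\to\phi$ in $L^2(\Sigma)$. Insert $\bp_j$ in
\eqref{eq:Uu}. Each term on the right is an $L^2$ product of two factors. One is $1$,
$u_j^\circ$, $u_j$, $\xi_j$ or the trace of $u_j$, and converges at least weakly. The
other is a coefficient times $\phi_j$ or $\eta_j$, and converges strongly. Thus the
right-hand side converges for every $t$. The left-hand side converges to
$(J(r)u,\phi)$ in $L^2(0,T)$. This proves \eqref{eq:Uu} for $(\bu,r)$.
\end{proof}

\section{Existence of a microscopic solution and \textit{a priori} estimates}
\label{sec:ex}

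\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Fix $\e>0$. Choose increasing finite-dimensional subspaces $E_j\subset H^1(\Omega_\e)$
that contain $u_\e^\ini$ and have dense union, and put $\W^j=\bT E_j$. Then
$\W^j\to\W_\e$. Indeed, (C1) is the density, and (C2) is Rellich's theorem on
$\Omega_\e$.

We solve $\mathrm U(\e,\W^j)$ with the data $(\Te u_\e^\ini,r_\e^\ini)$. Let
$\bp_1,\dots,\bp_N$ be a basis of $\W^j$. We seek $\bu=\sum_i\alpha_i(t)\bp_i$ and a
function $r$ that is constant on each cell, so that $r(t)$ is a vector in $\R^{K_\e}$.
This is consistent, since $G(u,r)$ is then constant on each cell. The first entries
$\phi_i$ are linearly independent, so the matrix $M(r)=((J(r)\phi_i,\phi_l))_{i,l}$ is
uniformly positive definite. In the unknowns $p=M(r)\alpha$ and $r$, the problem reads
\[
p_i'=\langle\cL_\e(t,\bu,r),\bp_i\rangle,\qquad r'=G(u,r),
\qquad\text{where }\alpha=M(r)^{-1}p .
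\]
On all right-hand sides, replace the components of $r$ by their projections onto $I$.
The resulting vector field is continuous and, by \eqref{eq:Lbound}, grows at most
linearly. Peano's theorem therefore gives a solution on $[0,T]$. By (A4), a component
of $r$ is nonincreasing while it exceeds $\oR$, and nondecreasing while it is below
$\uR$. Hence it stays in $I$, and the projection has no effect.

Proposition~\ref{prop:stab} now gives a solution of $\mathrm U(\e,\W_\e)$. Its radius
is constant on each cell, being a limit of such functions. By Lemma~\ref{lem:equiv} we
have a weak solution of the microscopic model. The estimates are proved in the next
lemma.
\end{proof}

\begin{lemma}\label{lem:summary}
There are $c,C>0$, independent of $\e$, such that every weak solution satisfies
$J_\e\ge c$ and
\begin{gather*}
\|u_\e\|_{L^\infty(L^2(\Omega_\e))}+\|u_\e\|_{L^2(H^1(\Omega_\e))}
+\|\partial_t(J_\e u_\e)\|_{L^2(H^1(\Omega_\e)')}\le C,\\
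\e^{-1}\big(|R_\e|+|\partial_tR_\e|+|\partial_tS_\e|\big)+|S_\e|+|\nabla S_\e|
+|J_\e|+|\partial_tJ_\e|+\e|\nabla J_\e|\le C\quad\text{a.e.},\\
\|J_\e u_\e\|_{L^\infty(L^2(\Omega_\e))}
+\e\|\nabla(J_\e u_\e)\|_{L^2((0,T)\times\Omega_\e)}
+\e\|\partial_tu_\e\|_{L^2(H^1(\Omega_\e)')}\le C.
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from Lemmas~\ref{lem:equiv} and \ref{lem:apriori}. The second
line and $J_\e\ge c$ follow from the formulas for the coefficients, because
$r_\e\in I$ and $|\partial_tr_\e|\le\|g\|_\infty$. Together they bound the first two
terms of the third line. By \eqref{eq:key}, $J_\e\partial_tu_\e^h$ is bounded in
$L^2(H^1(\Omega_\e)')$, uniformly in $h$ and $\e$. Multiplication by $J_\e(t)^{-1}$
has norm at most $C/\e$ on $H^1(\Omega_\e)$. Letting $h\to0$ bounds the last term.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:hom}

\subsection{Convergence of the spaces and of the initial radii}

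The limit space is
\[
\W_0=\big\{(v,\nabla v+\nabla_yv_1):\ v\in H^1(\Omega),\
v_1\in L^2(\Omega,H^1_\per(Y^*)/\R)\big\}.
\]

\begin{lemma}\label{lem:spaces}
The space $\W_0$ is $0$-admissible, and its norm is equivalent to the product norm of
$(v,v_1)$. Moreover, $\W_\e\to\W_0$ along every sequence $\e\to0$.
\end{lemma}

\begin{proof}
For $l\ne i$, the slab $Q=\{y\in Y:y_l<\frac12-\oR\}$ lies in $Y^*$. By periodicity,
$\int_Q(p+\nabla_yw)\cdot e_i\,dy=|Q|\,p_i$ for $p\in\R^n$ and $w\in H^1_\per(Y^*)$.
Hence
\[
|p|+\|\nabla_yw\|_{L^2(Y^*)}\le C\|p+\nabla_yw\|_{L^2(Y^*)}.
\]
With Poincar\'e's inequality on $Y^*$, this gives the equivalence of the norms. So
$\W_0$ is closed, and it is $0$-admissible because $\nabla_yv=0$.

If $v\in C^\infty(\overline\Omega)$ and $v_1\in C_0^\infty(\Omega,C^\infty_\per(Y))$,
then $\bT(v+\e v_1(\cdot,\cdot/\e))$ converges uniformly to
$(v,\nabla v+\nabla_yv_1)$. Such pairs are dense in $\W_0$, which proves (C1).

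For (C2), let $\bT v_\e\rightharpoonup\bp$. By (B1) in Appendix~\ref{app:B}, the
$v_\e$ have extensions that are bounded in $H^1(\Omega)$. Apply (B2) and restrict to
$Z$. Every subsequence then has a further subsequence along which $\Te v_\e$ converges
strongly in $H$ and $\bT v_\e$ converges weakly to an element of $\W_0$. This element
must be $\bp$, and (C2) follows.
\end{proof}

\begin{lemma}\label{lem:init}
We have $r_\e^\ini\to R^\ini$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
The point $x+z$ lies in the same cell as $x+\e l$ for one of the $2^n$ vectors
$l\in[z/\e]+\{0,1\}^n$. So (A2) gives
$\|r_\e^\ini(\cdot+z)-r_\e^\ini\|_{L^2(\Omega^h)}\le C(|z|+\e)$ whenever
$|z|+\sqrt n\,\e<h$. Let $m_\delta$ denote the average over balls of radius
$\delta<h/2$. For small $\e$ it follows that
$\|m_\delta r_\e^\ini-r_\e^\ini\|_{L^2(\Omega^h)}\le C(\delta+\e)$. Two-scale
convergence implies $r_\e^\ini\rightharpoonup R^\ini$ in $L^2(\Omega)$, so
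$m_\delta r_\e^\ini\to m_\delta R^\ini$ pointwise and boundedly on $\Omega^h$.
Therefore
\[
\limsup_{\e\to0}\|r_\e^\ini-R^\ini\|_{L^2(\Omega^h)}
\le C\delta+\|m_\delta R^\ini-R^\ini\|_{L^2(\Omega^h)}.
\]
Let $\delta\to0$. As the functions are uniformly bounded, we may then let $h\to0$.
\end{proof}

\subsection{Derivation of the macroscopic equation}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Lemma~\ref{lem:equiv}, $(\bT u_\e,r_\e)$ solves $\mathrm U(\e,\W_\e)$. By (A1),
$\Te u_\e^\ini\rightharpoonup u^\ini$ in $H$, and $(u^\ini,\nabla u^\ini)\in\W_0$.
Lemmas~\ref{lem:spaces} and \ref{lem:init} supply the other hypotheses of
Proposition~\ref{prop:stab}. We obtain a subsequence and a solution
\[
\bu=(u_0,\xi),\qquad\xi=\nabla u_0+\nabla_yu_1,\qquad r=R_0
\]
of $\mathrm U(0,\W_0)$ with the data $(u^\ini,R^\ini)$. Here
$u_0\in L^2(H^1(\Omega))$, by the equivalence of norms.

The convergence $\Te u_\e\to u_0$ in $L^2(H)$ is the asserted strong two-scale
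convergence. The functions $r_\e$ are bounded and converge in $L^2$, hence in every
$L^p$ with $p<\infty$. Lemma~\ref{lem:apriori} gives $u_0\in C^0([0,T],L^2(\Omega))$
and $u_0(0)=u^\ini$. Since $u_0$ does not depend on $y$, equation \eqref{eq:Ur} reads
$\partial_tR_0=g(u_0,R_0)$ with $R_0(0)=R^\ini$. In particular $\partial_tR_0$ is
bounded.

It remains to rewrite \eqref{eq:Uu}, in which now $A_0=D_0$ and $X_0=x$. First take
$\bp=(0,\zeta\nabla_yw)$, with $\zeta\in L^2(\Omega)$ and $w$ in a countable dense
subset of $H^1_\per(Y^*)$. Only the diffusion term remains. For almost all $(t,x)$ we
thus have $\int_{Y^*}D_0\xi\cdot\nabla_yw\,dy=0$ for all $w\in H^1_\per(Y^*)$. By
uniqueness in \eqref{eq:cell},
\[
\xi=\sum_{i=1}^n\partial_iu_0\,(e_i+\nabla_yw_i),\qquad\text{and so}\qquad
\int_{Y^*}D_0\xi\,dy=D_0^*\nabla u_0 .
\]
Next take $\bp=(v,\nabla v)$ with $v\in H^1(\Omega)$. By \eqref{eq:geom} in
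Appendix~\ref{app:A},
\[
\int_\Gamma J_0\,d\sigma=|\Gamma(t,x)|,\qquad
\partial_tR_0\int_{Y^*}\partial_rJ(R_0,y)\,dy=q .
\]
Integrating in $y$, we find that \eqref{eq:Uu} becomes
\begin{multline*}
\int_\Omega(\bar J_0u_0)(t)\,v\,dx=\int_\Omega\bar J_0(0)u^\ini v\,dx
-\int_0^t\!\!\int_\Omega D_0^*\nabla u_0\cdot\nabla v\,dx\,ds\\
+\int_0^t\!\!\int_\Omega\big(\bar J_0f+qu_0-|\Gamma(s,x)|\,\partial_tR_0(u_0-\rho)\big)
v\,dx\,ds .
\end{multline*}
The time integrands define an element of $L^2(H^1(\Omega)')$. This gives the
regularity of $\partial_t(\bar J_0u_0)$, equation \eqref{eq:macro} and the initial
condition in Definition~\ref{def:macro}.
\end{proof}

\begin{remark}
The extensions $\mathcal E_\e u_\e$ from (B1) also converge strongly to $u_0$ in the
two-scale sense. Indeed, by Poincar\'e's inequality on $Y$, the function
$\Te\mathcal E_\e u_\e$ differs from $\fint_{Y^*}\Te u_\e\,dy$ by $O(\e)$ in
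$L^2((0,T)\times\Omega\times Y)$. Proposition~\ref{prop:stab} further gives
$\e^{-1}\partial_tR_\e\to\partial_tR_0$ in $L^2((0,T)\times\Omega)$.
\end{remark}

\section{Conclusion}\label{sec:concl}

Existence and homogenization for the model of \cite{GP} both follow from
Proposition~\ref{prop:stab}. Periodic homogenization theory enters only through the
stationary Lemma~\ref{lem:spaces}. No spatial regularity of the radius is needed, not
even for the continuity of $u_0$ in time.

The proof uses less than (A1)--(A6). It suffices that $u_\e^\ini\in H^1(\Omega_\e)$
and $u^\ini\in H^1(\Omega)$ with $\Te u_\e^\ini\rightharpoonup u^\ini$, and that the
scaled initial radii converge in $L^2$. The rate $g$ need only be bounded and
Lipschitz, with the signs in (A4) at the endpoints of $I$. The sign of the surface
term in \eqref{eq:micro} plays no role in the estimates. We do not address uniqueness
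for the macroscopic model, so convergence is obtained along subsequences, as in
\cite{GP}.

\appendix
\section{Elementary calculations for the transformation}\label{app:A}

Let $s=|y-\m|\ge\oR$ and $r\in I$. Then
\[
S(r,y)=\m+\frac{\psi(s)}s(y-\m),\qquad\text{where }\psi(s)=s+(r-\oR)\chi(s-\oR).
\]
We have $\psi'\ge1$, $\psi(s)/s\ge r/\oR$ and $\psi(\oR)=r$. Also $\psi(s)=s$ in a
neighbourhood of $[\frac12,\infty)$. So $S(r,\cdot)$ is a diffeomorphism from
$\overline{Y^*}$ onto $\overline Y\setminus B_r(\m)$, and is the identity near
$\partial Y$. The matrix $F$ is symmetric, with eigenvalue $\psi'$ in the radial
direction and $\psi/s$ in the tangential directions. In particular
$J\ge(\uR/\oR)^{n-1}$ and $V_0=\partial_tR_0\,b(R_0,y)$.

On $\Gamma$ we have $\psi'=1$. Hence $J=(r/\oR)^{n-1}$ there, and $b$ is $J$ times the
unit normal pointing into $Y^*$. Near $\partial Y$ we have $b=0$. A change of
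variables gives $\int_{Y^*}J\,dy=1-|B_r|$. Differentiating this in $r$, and applying
the divergence theorem to $b$, we obtain
\begin{equation}\label{eq:geom}
\int_\Gamma J\,d\sigma=|\partial B_r|,\qquad
\int_{Y^*}\partial_rJ\,dy=-|\partial B_r|=\int_{Y^*}\nabla_y\cdot b\,dy .
\end{equation}

\section{Two-scale convergence and unfolding}\label{app:B}

The operator $\Te v(x,y)=v(\e[x/\e]+\e y)$, where $[\cdot]$ is the componentwise
integer part, preserves products. The chain rule and a change of variables in each
cell give
\begin{equation}\label{eq:unf}
\nabla_y\Te v=\e\Te\nabla v,\qquad
\int_{\Omega_\e}v\,dx=\int_Z\Te v\,dy\,dx,\qquad
\e\int_{\Gamma_\e}v\,d\sigma=\int_\Sigma\Te v\,d\sigma_y\,dx .
\end{equation}
For a bounded sequence in $L^2(\Omega)$, weak (strong) two-scale convergence is
equivalent to weak (strong) convergence of the unfolded sequence in
$L^2(\Omega\times Y)$, see \cite{CDG}. The same holds with time as a parameter.
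Functions on $\Omega_\e$ are extended by zero. For them, convergence to $v$ in the
two-scale sense means $\Te v_\e\rightharpoonup v$ in $H$, and strong convergence means
$\Te v_\e\to v$ in $H$, or in $L^2(H)$ in the time-dependent case.

We use two classical results. The first applies because $\Omega$ is a union of whole
cells and each ball lies strictly inside its cell.
\begin{enumerate}[label=(B\arabic*)]
\item \cite{CS} There are linear extension operators
$\mathcal E_\e:H^1(\Omega_\e)\to H^1(\Omega)$ whose norms are bounded uniformly in
$\e$.
\item \cite{Ngu,All,CDG} Let $v_\e$ be bounded in $H^1(\Omega)$. Then there are
$v\in H^1(\Omega)$ and $v_1\in L^2(\Omega,H^1_\per(Y))$ such that, along a
subsequence, $\Te v_\e\to v$ strongly and
$\Te\nabla v_\e\rightharpoonup\nabla v+\nabla_yv_1$ weakly in $L^2(\Omega\times Y)$.
\end{enumerate}

\end{document}
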